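\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\isomtr}[1]{\langle #1\rangle_{\equiv}}
\newcommand{\isomrf}[1]{\langle #1\rangle_{\simeq}}

\begin{document}

\title[The isometry and isomorphism classes of $\ell_2$]{The Hilbert space in Polish spaces of Banach spaces.\\ A short proof of two characterizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

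\begin{abstract}
C\'uth, Dole\v{z}al, Doucha and Kurka proved that, among separable infinite-dimensional Banach spaces, only $\ell_2$ has a closed isometry class and only the isomorphs of $\ell_2$ have an $F_\sigma$ isomorphism class. Their proof of the second statement depends on the solution of the homogeneous space problem by Gowers and by Komorowski and Tomczak-Jaegermann. We give a short proof of both statements which uses the Baire category theorem and Dvoretzky's theorem instead. We also obtain the $F_\sigma$-completeness of the isomorphism class of $\ell_2$ by an explicit reduction.
\end{abstract}

\maketitle

\section*{Introduction}

Bossard's coding \cite{Bo02} makes it meaningful to ask whether a class of separable Banach spaces is Borel. To ask for its exact Borel class one needs a topology on the codes. Such topologies were studied by Godefroy and Saint-Raymond \cite{GS18}, and then by C\'uth, Dole\v{z}al, Doucha and Kurka \cite{CDDK1}, who introduced the Polish spaces $\B$ of norms and $\PP_\infty$ of pseudonorms recalled in Section~\ref{sect:prelim}. This note gives a new proof of their main theorem in \cite{CDDK2}, which is stated there as Theorems~2.4 and~2.10.

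\begin{thmx}[C\'uth, Dole\v{z}al, Doucha, Kurka]\label{thm:main}
Let $X$ be a separable infinite-dimensional Banach space. The following statements hold both in $\B$ and in $\PP_\infty$.
\begin{enumerate}
\item The isometry class of $X$ is closed if and only if $X$ is isometric to $\ell_2$ (see Theorem~\ref{thm:closed}).
\item The isomorphism class of $X$ is $F_\sigma$ if and only if $X$ is isomorphic to $\ell_2$, and in that case it is $F_\sigma$-complete (see Theorem~\ref{thm:Fsigma}).
\end{enumerate}
\end{thmx}

Let us compare the two proofs. The difficult part is the ``only if'' implication in (2). In \cite{CDDK2} one takes $X$ not isomorphic to $\ell_2$ and invokes the theorems of Gowers \cite{G02} and of Komorowski and Tomczak-Jaegermann \cite{KoTJ95} to find an infinite-dimensional closed subspace not isomorphic to $X$. A Markushevich basis of this subspace is extended to $X$, and a diagonal argument over the permutations of the extended basis leads to a contradiction. We know of no other proof in the literature.

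We keep from that argument the idea of fixing finitely many vectors and varying the rest. However, we vary over all sequences in $X$, and we do not ask the resulting space to embed into $X$. Suppose that countably many closed sets cover the isomorphism class of $X$. By the Baire theorem, one of them contains the codes of all sequences which begin with certain vectors $x_1,\dots,x_k$. Continue these vectors by longer and longer almost Euclidean systems. A limit of the codes lies in the same closed set and defines an isomorph of $\Rea^k\oplus\ell_2$. Hence $X$ is isomorphic to $\ell_2$. The details are in Proposition~\ref{prop:key}.

Thus (2) needs only Dvoretzky's theorem, which is already used for (1) in \cite{CDDK2}. The remaining assertions in (2) get direct proofs too. In \cite{CDDK2} they rest on Kwapie\'n's theorem \cite{Kw72} (following \cite{GS18}), on the genericity of the Gurari\u{\i} space, and on the Hurewicz theorem. None of these is used here, and neither is any result of \cite{CDDK1} or \cite{CDDK2}.

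The proof of Theorem~\ref{thm:main} is complete at the end of Section~\ref{sect:classes}. Section~\ref{sect:remarks} is optional. It records a by-product and proves from scratch the form of Dvoretzky's theorem that we use.

\section{Preliminaries}\label{sect:prelim}

\subsection{Notation}
All Banach spaces are real. We write $X\equiv Y$ if $X$ and $Y$ are linearly isometric, and $X\simeq Y$ if they are isomorphic.

The following coding comes from \cite{CDDK1}. Let $V$ be the countable set of rational vectors in $c_{00}$, and let $(e_i)$ be the unit vector basis. The set $\PP$ of pseudonorms on $V$ is closed in $\Rea^V$ and carries the topology of pointwise convergence. Since $V$ is countable, every pointwise bounded sequence in $\PP$ has a subsequence converging in $\PP$.

Each $\mu\in\PP$ extends uniquely to a pseudonorm on $c_{00}$. Identities and non-strict inequalities between pseudonorms pass from $V$ to $c_{00}$ by continuity on finite-dimensional subspaces. The Banach space $X_\mu$ is the completion of $(c_{00},\mu)/\{\mu=0\}$. Put
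\[
\PP_\infty=\{\mu\in\PP\colon \dim X_\mu=\infty\},\qquad
\B=\{\mu\in\PP\colon \mu\text{ is a norm on }c_{00}\}\subseteq\PP_\infty .
\]
The Euclidean norm $\eta(a)=(\sum_i a_i^2)^{1/2}$ belongs to $\B$, and $X_\eta=\ell_2$.

From now on $\I$ is either $\B$ or $\PP_\infty$, and $X$ is a separable infinite-dimensional Banach space. Its isometry and isomorphism classes are
\[
\isomtr{X}=\{\mu\in\I\colon X_\mu\equiv X\},\qquad
\isomrf{X}=\{\mu\in\I\colon X_\mu\simeq X\}.
\]
An $F_\sigma$-set is \emph{$F_\sigma$-complete} if every $F_\sigma$-subset of a zero-dimensional Polish space is its preimage under a continuous map. The standard example is the set of eventually zero sequences in $2^\Nat$, see \cite[Section 23.A]{Ke95}.

\subsection{Codes of sequences}
To an arbitrary sequence $x=(x_i)\in X^\Nat$ we assign the pseudonorm
\[
\mu_x(a)=\Big\|\sum_i a_ix_i\Big\|,\qquad a\in V.
\]
The map $x\mapsto\mu_x$ from the Polish space $X^\Nat$ to $\PP$ is continuous, because each $\mu_x(a)$ depends continuously on finitely many coordinates of $x$.

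\begin{lemma}\label{lem:generic}
The set $D$ of those sequences which are linearly independent and dense in $X$ is a dense $G_\delta$-subset of $X^\Nat$. For $x\in D$ we have $\mu_x\in\B$ and $X_{\mu_x}\equiv X$.
\end{lemma}

\begin{proof}
The set $D$ is the intersection of the open sets
\[
\{x\colon x_1,\dots,x_k\text{ are linearly independent}\}\quad\text{and}\quad\{x\colon x_i\in U\text{ for some }i\},
\]
where $k\in\Nat$ and $U$ runs through a countable base of nonempty open subsets of $X$. Sets of the first kind are dense because finite-dimensional subspaces of $X$ have empty interior. Sets of the second kind are dense because a basic open subset of $X^\Nat$ restricts only finitely many coordinates. So $D$ is dense by the Baire theorem. For $x\in D$, the map $a\mapsto\sum_i a_ix_i$ is an injective linear isometry of $(c_{00},\mu_x)$ onto a dense subspace of $X$.
\end{proof}

Dvoretzky's theorem \cite{Dv61} says that for every infinite-dimensional Banach space $Z$, every $m\in\Nat$ and every $\varepsilon>0$ there are $z_1,\dots,z_m\in Z$ with
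\[
\eta(a)\leq\Big\|\sum_{i\leq m}a_iz_i\Big\|\leq(1+\varepsilon)\eta(a),\qquad a\in\Rea^m.
\]
Taking $\varepsilon=1/m$ and $z_i=0$ for $i>m$, we get the following.

\begin{lemma}\label{lem:Dvoretzky}
For every infinite-dimensional Banach space $Z$ there are sequences $z^m\in Z^\Nat$, $m\in\Nat$, such that $\mu_{z^m}\to\eta$ in $\PP$.
\end{lemma}

\section{Spaces with simple isometry and isomorphism classes}\label{sect:classes}

Let $\HH$ be the closed set of those $\rho\in\PP$ which satisfy the parallelogram law on $V$. Then $\rho\in\HH$ exactly when $X_\rho$ is a Hilbert space.

\subsection{Closed isometry classes}
Here the idea is that of \cite{CDDK2}. Lemma~\ref{lem:generic} replaces the description of closures by finite representability which is used there.

\begin{theorem}\label{thm:closed}
The set $\isomtr{X}$ is closed in $\I$ if and only if $X\equiv\ell_2$.
\end{theorem}

\begin{proof}
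The set $\isomtr{\ell_2}=\HH\cap\I$ is closed in $\I$. Conversely, let $\isomtr{X}=F\cap\I$ with $F$ closed in $\PP$. The closed set $\{x\in X^\Nat\colon\mu_x\in F\}$ contains the dense set $D$, so it is all of $X^\Nat$. By Lemma~\ref{lem:Dvoretzky} we get $\eta\in F\cap\I$, that is, $X\equiv\ell_2$.
\end{proof}

\subsection{\texorpdfstring{$F_\sigma$}{F-sigma} isomorphism classes}
We now prove the second part of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:Fsigma}
The set $\isomrf{X}$ is $F_\sigma$ in $\I$ if and only if $X\simeq\ell_2$. Moreover, $\isomrf{\ell_2}$ is $F_\sigma$-complete.
\end{theorem}

The main step is the following.

\begin{proposition}\label{prop:key}
Every $F_\sigma$-subset $A$ of $\I$ which contains $\isomtr{X}$ also contains some $\nu$ with $X_\nu\simeq\ell_2$.
\end{proposition}

\begin{proof}
Write $A=\I\cap\bigcup_n F_n$ with each $F_n$ closed in $\PP$. By Lemma~\ref{lem:generic}, the closed sets $\{x\in X^\Nat\colon\mu_x\in F_n\}$ cover the comeager set $D$. By the Baire theorem one of them has nonempty interior, and this interior meets $D$. Hence there are $n$ and linearly independent vectors $x_1,\dots,x_k\in X$ such that
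\begin{equation}\label{eq:cylinder}
\mu_y\in F_n\quad\text{for every $y\in X^\Nat$ which begins with $x_1,\dots,x_k$.}
\end{equation}

Let $P$ be a bounded projection of $X$ onto $E=\Span\{x_1,\dots,x_k\}$, and put $K=\|P\|+\|I-P\|$. Take the sequences $z^m$ given by Lemma~\ref{lem:Dvoretzky} for $Z=\ker P$, and define
\[
\nu_m=\mu_{(x_1,\dots,x_k,z^m_1,z^m_2,\dots)}.
\]
By \eqref{eq:cylinder}, $\nu_m\in F_n$. For $a\in c_{00}$ write $Ta=\sum_{i\leq k}a_ix_i$ and $Sa=(a_{k+1},a_{k+2},\dots)$. Since $\|e+z\|\leq\|e\|+\|z\|\leq K\|e+z\|$ for $e\in E$ and $z\in Z$, we have
\[
\nu_m(a)\leq\|Ta\|+\mu_{z^m}(Sa)\leq K\nu_m(a),\qquad a\in V.
\]
The middle term converges as $m\to\infty$. So $(\nu_m)$ is pointwise bounded, and a subsequence converges to some $\nu\in F_n$. In the limit,
\[
\nu(a)\leq\|Ta\|+\eta(Sa)\leq K\nu(a)
\]
for all $a\in V$, and hence for all $a\in c_{00}$. As $x_1,\dots,x_k$ are linearly independent, $a\mapsto(Ta,Sa)$ is a linear bijection of $c_{00}$ onto $E\oplus c_{00}$. Therefore $\nu$ is a norm on $c_{00}$ and $X_\nu\simeq E\oplus_1\ell_2\simeq\ell_2$. Finally, $\nu\in\B\cap F_n\subseteq A$.
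\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Fsigma}]
If $\isomrf{X}$ is $F_\sigma$, then Proposition~\ref{prop:key} with $A=\isomrf{X}$ gives $X\simeq X_\nu\simeq\ell_2$.

To see that $\isomrf{\ell_2}$ is $F_\sigma$ we use a classical compactness argument (compare \cite{Jo66}). A space is isomorphic to a Hilbert space exactly when it has an equivalent norm satisfying the parallelogram law. Thus $\isomrf{\ell_2}=\I\cap\bigcup_{K\in\Nat}\HH_K$, where
\[
\HH_K=\{\mu\in\PP\colon \mu\leq\rho\leq K\mu\text{ for some }\rho\in\HH\}.
\]
Each $\HH_K$ is closed. Indeed, let $\mu_m\to\mu$ and $\mu_m\leq\rho_m\leq K\mu_m$ with $\rho_m\in\HH$. Then $(\rho_m)$ is pointwise bounded, and the limit $\rho\in\HH$ of a subsequence satisfies $\mu\leq\rho\leq K\mu$.

For completeness of this set, partition $\Nat$ into sets $J_n$ with $|J_n|=n$. For $s\in2^\Nat$ define $\sigma_s\in\B$ by
\[
\sigma_s(a)^2=\sum_{n\colon s(n)=0}\ \sum_{i\in J_n}a_i^2+\sum_{n\colon s(n)=1}\Big(\sum_{i\in J_n}|a_i|\Big)^2 .
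\]
The map $s\mapsto\sigma_s$ is continuous, as each $\sigma_s(a)$ depends on finitely many coordinates of $s$. If $s$ is eventually zero, then $\sigma_s$ is equivalent to $\eta$. Conversely, let $\sigma_s\leq\rho\leq K\sigma_s$ with $\rho\in\HH$. Whenever $s(n)=1$, averaging over all choices of signs gives
\[
n^2\leq\operatorname*{Ave}_{\pm}\,\rho\Big(\sum_{i\in J_n}\pm e_i\Big)^2=\sum_{i\in J_n}\rho(e_i)^2\leq K^2n .
\]
So $s(n)=0$ for $n>K^2$. Hence the preimage of $\isomrf{\ell_2}$ under $s\mapsto\sigma_s$ is the $F_\sigma$-complete set of eventually zero sequences.
\end{proof}

\section{Remarks}\label{sect:remarks}

\subsection{\texorpdfstring{$F_\sigma$}{F-sigma} isometry classes}
It is noted in the introduction of \cite{CDR} that $\ell_2$ was the only known space with an $F_\sigma$ isometry class. The argument above shows that any other example must be close to $\ell_2$.

\begin{corollary}
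If $\isomtr{X}$ is $F_\sigma$ in $\I$, then $X$ has a finite-codimensional subspace isometric to $\ell_2$.
\end{corollary}

\begin{proof}
Apply the proof of Proposition~\ref{prop:key} to $A=\isomtr{X}$, so that $X_\nu\equiv X$. If $a\in V$ and $a_1=\dots=a_k=0$, then $\nu_m(a)=\mu_{z^m}(Sa)\to\eta(a)$. Hence the closed span of $\{e_i\colon i>k\}$ in $X_\nu$ is isometric to $\ell_2$.
\end{proof}

\subsection{A direct proof of Lemma~\ref{lem:Dvoretzky}}
We include this proof to show how little lies behind the citation of Dvoretzky's theorem. The ideas are classical: the lemma of Dvoretzky and Rogers \cite{DR50}, Milman's use of concentration \cite{Mi71}, and the Gaussian argument of Maurey and Pisier \cite{Pi86}. See also Figiel's short proof \cite{Fi76}. Since we only need pointwise convergence, a first moment estimate is enough.

\begin{proof}[Proof of Lemma~\ref{lem:Dvoretzky}]
Fix $m\in\Nat$ and a $2m$-dimensional subspace $Y\subseteq Z$. Among the operators $u\colon\ell_2^{2m}\to Y$ with $\|u\|\leq1$, choose one maximizing $|\det u|$, computed in fixed bases. If $Q$ is an orthogonal projection of rank $m$, then $w=u\circ(3Q+\frac12(I-Q))$ has $|\det w|=(3/2)^m|\det u|$. By maximality, $1<\|w\|\leq3\|uQ\|+\frac12$. So every $m$-dimensional subspace of $\ell_2^{2m}$ contains a unit vector $f$ with $\|uf\|>\frac16$, and we can successively choose orthonormal $f_1,\dots,f_m$ with this property. Put $y_j=uf_j$. The function $\varphi(t)=\|\sum_jt_jy_j\|$ is $1$-Lipschitz on $\ell_2^m$.

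Let $g=(g_j)$ be a standard Gaussian vector in $\Rea^m$, and put $M=\Ex\varphi(g)$. By convexity, the average of $\|\sum_j\pm t_jy_j\|$ over all signs is at least $\max_j|t_j|\,\|y_j\|$. Hence
\[
M\geq\tfrac16\,\Ex\max_{j\leq m}|g_j|\to\infty\qquad\text{as }m\to\infty .
\]

Let $h$ be an independent copy of $g$. For each $\theta$, the vectors $p_\theta=g\sin\theta+h\cos\theta$ and $q_\theta=g\cos\theta-h\sin\theta$ are independent and standard Gaussian. So for every smooth $1$-Lipschitz function $\psi$,
\[
\Ex|\psi(g)-\Ex\psi(g)|\leq\Ex|\psi(g)-\psi(h)|\leq\int_0^{\pi/2}\Ex|\langle\nabla\psi(p_\theta),q_\theta\rangle|\,d\theta\leq\frac\pi2 .
\]
By mollification $\varphi$ is a uniform limit of such functions, and thus $\Ex|\varphi(g)-M|\leq\pi/2$.

Now take independent copies $g^1,g^2,\dots$ of $g$, and define a random sequence $z\in Z^\Nat$ by $z_i=M^{-1}\sum_jg^i_jy_j$. For $a\in V$, the vector $\sum_ia_ig^i$ has the same distribution as $\eta(a)g$. Therefore
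\[
\Ex|\mu_z(a)-\eta(a)|=\frac{\eta(a)}{M}\,\Ex|\varphi(g)-M|\leq\frac{\pi\eta(a)}{2M}.
\]
Given a finite set $W\subseteq V$ and $\varepsilon>0$, it follows that for large $m$ some realization of $z$ satisfies $\sum_{a\in W}|\mu_z(a)-\eta(a)|<\varepsilon$. Thus $\eta$ lies in the closure of $\{\mu_z\colon z\in Z^\Nat\}$ in the metrizable space $\PP$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo02} B. Bossard, \emph{A coding of separable Banach spaces. Analytic and coanalytic families of Banach spaces}, Fund. Math. 172 (2002), 117--152.

\bibitem{CDDK1} M. C\'uth, M. Dole\v{z}al, M. Doucha and O. Kurka, \emph{Polish spaces of Banach spaces}, Forum Math. Sigma 10 (2022), e26.

\bibitem{CDDK2} M. C\'uth, M. Dole\v{z}al, M. Doucha and O. Kurka, \emph{Polish spaces of Banach spaces: complexity of isometry and isomorphism classes}, J. Inst. Math. Jussieu 23 (2024). Theorem numbers refer to arXiv:2204.06834.

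\bibitem{CDR} M. C\'uth, N. de Rancourt and M. Doucha, \emph{Guarded Fra\"iss\'e Banach spaces}, arXiv:2408.12755.

\bibitem{Dv61} A. Dvoretzky, \emph{Some results on convex bodies and Banach spaces}, in Proc. Internat. Sympos. Linear Spaces (Jerusalem, 1960), Jerusalem Academic Press, 1961, 123--160.

\bibitem{DR50} A. Dvoretzky and C. A. Rogers, \emph{Absolute and unconditional convergence in normed linear spaces}, Proc. Nat. Acad. Sci. U.S.A. 36 (1950), 192--197.

\bibitem{Fi76} T. Figiel, \emph{A short proof of Dvoretzky's theorem on almost spherical sections of convex bodies}, Compositio Math. 33 (1976), 297--301.

\bibitem{GS18} G. Godefroy and J. Saint-Raymond, \emph{Descriptive complexity of some isomorphism classes of Banach spaces}, J. Funct. Anal. 275 (2018), 1008--1022.

\bibitem{G02} W. T. Gowers, \emph{An infinite Ramsey theorem and some Banach-space dichotomies}, Ann. of Math. (2) 156 (2002), 797--833.

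\bibitem{Jo66} J. T. Joichi, \emph{Normed linear spaces equivalent to inner product spaces}, Proc. Amer. Math. Soc. 17 (1966), 423--426.

\bibitem{Ke95} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KoTJ95} R. Komorowski and N. Tomczak-Jaegermann, \emph{Banach spaces without local unconditional structure}, Israel J. Math. 89 (1995), 205--226.

\bibitem{Kw72} S. Kwapie\'n, \emph{Isomorphic characterizations of inner product spaces by orthogonal series with vector valued coefficients}, Studia Math. 44 (1972), 583--595.

\bibitem{Mi71} V. D. Milman, \emph{New proof of the theorem of A. Dvoretzky on intersections of convex bodies}, Funct. Anal. Appl. 5 (1971), 288--295.

\bibitem{Pi86} G. Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, in Probability and Analysis (Varenna, 1985), Lecture Notes in Math. 1206, Springer, 1986, 167--241.

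\end{thebibliography}

\end{document}
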